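\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Flux}{Flux}
\DeclareMathOperator{\Symp}{Symp}

\begin{document}

\title{An elementary proof of Atallah's flux vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atallah proved that a loop of symplectomorphisms with contractible orbits has zero flux if the closed manifold is symplectically aspherical, spherically monotone or weakly Lefschetz. We give one short, self-contained proof of all three cases, by pulling back cohomology classes along the map $(t,x)\mapsto\psi_t(x)$. The argument extends the theorem to all finite products of such manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\om)$ be a closed connected symplectic manifold of dimension $2n$. Cohomology has real coefficients, $c_1=c_1(TM,\om)$, and $S^1=\R/\Z$. A \emph{symplectic loop} is a smooth family $\psi=\{\psi_t\}_{t\in S^1}$ of symplectomorphisms with $\psi_0=\mathrm{id}$. Its \emph{orbits} are the loops $t\mapsto\psi_t(x)$. They are all freely homotopic. Its \emph{flux} is
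\[
\Flux(\psi)=\int_0^1[\iota_{X_t}\om]\,dt\in H^1(M),
\qquad\text{where }\ \tfrac{d}{dt}\psi_t=X_t\circ\psi_t .
\]

\begin{theorem}[Atallah \cite{A}]\label{main}
Suppose that one of the following holds.
\begin{itemize}
\item[(S)] For some $\lambda\in\R$, the class $[\om]-\lambda c_1$ vanishes on $\pi_2(M)$.
\item[(L)] Multiplication by $[\om]^{n-1}$ is injective on $H^1(M)$.
\end{itemize}
Then every symplectic loop with contractible orbits has zero flux.
\end{theorem}

This is the main theorem of \cite{A} (Theorem 1.4 in the arXiv version) at full strength. Condition (S) is symplectic asphericity when $\lambda=0$, and spherical monotonicity of either sign when $\lambda\ne0$. Condition (L) is the weak Lefschetz property.

Atallah states the conclusion as the injectivity of the homomorphism $e\colon\Gamma\to\pi_1(M)$. Here $\Gamma$ is the group of fluxes of symplectic loops, and $e$ sends the flux of a loop to the class of its orbit. The kernel of $e$ is by definition the set of fluxes of loops with contractible orbits, so the two statements are the same. (That $e$ is well defined is the converse implication, from zero flux to contractible orbits; see \cite[\S1.2]{LMP}. Our proof does not use it.)

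\subsection*{Previous proofs}
Case (L) is classical. It is deduced from a formula identifying $\Flux(\psi)\,[\om]^{n-1}$ with a multiple of the Poincar\'e dual of an orbit \cite[\S1.1(i)]{LMP}. The aspherical case follows from the remark that a torus swept out by contractible orbits is homologous to a sphere \cite[\S3.1]{LMP}.

The main work in \cite{A} is the spherically monotone case, which is proved twice. The first proof compares ranks of Floer--Novikov cohomology groups. The second combines the remark about tori with McDuff's theorem \cite[Theorem 1]{M}, which implies that $c_1$ vanishes on every torus swept out by a symplectic loop. Atallah notes that this easier proof relies on a result ``proven using highly non-trivial topological arguments''.

There is a lighter route to McDuff's result, as in K\k{e}dra--Kotschick--Morita \cite[\S2]{KKM}. One builds a fibration over $S^2$ from the loop, identifies evaluation on swept cycles with a differential in its spectral sequence, and extends characteristic classes over the total space using the vertical tangent bundle. Atallah's second proof with this substitution, together with the duality formula for case (L), is the simplest complete earlier proof that I know.

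\subsection*{What is new}
Section \ref{proof} proves the whole theorem from one formula, \eqref{def} below. Its only inputs are the cohomology ring of $S^1\times M$, naturality of $c_1$, and Poincar\'e duality. It needs neither Floer theory nor McDuff's theorem. It also dispenses with the auxiliary fibration, its vertical bundle and spectral sequence, and the formula for the dual of an orbit. The step that carried the difficulty becomes the two sentences of Step~1.

Section \ref{products} uses the same argument to weaken (L) and to treat arbitrary finite products. I have not found this extension in the literature. It is not needed for Theorem \ref{main}.

The simplification comes from removing machinery, and the remaining devices have precedents. The operator $\partial$ below is the Wang derivation, used to study flux in \cite{LO,K,KKM}. The bundle isomorphism in Step~1 was used by Seidel \cite[proof of Lemma 2.4]{S} to lift the action of a Hamiltonian loop to a cover of the loop space. The point here is that it exists for every symplectic loop and replaces the difficult input in \cite{A}. Step~2 is the remark from \cite{LMP} recalled above. Step~3 uses a degree argument that goes back to Blanchard \cite{B}.

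\section{Proof of Theorem \ref{main}}\label{proof}

Let $\psi$ be a symplectic loop with contractible orbits, and define
\[
\Psi,\,p\colon S^1\times M\to M,\qquad \Psi(t,x)=\psi_t(x),\qquad p(t,x)=x .
\]
Regard $H^*(M)$ as a subring of $H^*(S^1\times M)$ via $p^*$, and put $\tau=[dt]$. Every class on $S^1\times M$ is uniquely $a+\tau a'$ with $a,a'\in H^*(M)$. Since $\psi_0=\mathrm{id}$, the formula
\begin{equation}\label{def}
\Psi^*a=a+\tau\,\partial a
\end{equation}
defines a linear map $\partial\colon H^k(M)\to H^{k-1}(M)$.

A smooth loop $\gamma$ in $M$ sweeps out the torus $u_\gamma(t,s)=\psi_t(\gamma(s))$, which we orient by $dt\wedge ds$. Pulling \eqref{def} back by $\mathrm{id}\times\gamma$ gives
\begin{equation}\label{torus}
\langle\partial a,\gamma\rangle=\langle a,u_\gamma\rangle
\qquad\text{for } a\in H^2(M).
\end{equation}
For $a=[\om]$ the right side is $\int_0^1\bigl(\int_{\psi_t\circ\gamma}\iota_{X_t}\om\bigr)\,dt$, and $\psi_t\circ\gamma$ is homotopic to $\gamma$. Hence
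\[
\Flux(\psi)=\partial[\om].
\]

\medskip\noindent
\textbf{Step 1.} \emph{We have $\partial c_1=0$.}

The differentials $d\psi_t(x)\colon T_xM\to T_{\psi_t(x)}M$ form an isomorphism $p^*TM\cong\Psi^*TM$ of symplectic vector bundles over $S^1\times M$. Therefore $\Psi^*c_1=p^*c_1$.

\medskip\noindent
\textbf{Step 2.} \emph{If $a\in H^2(M)$ vanishes on $\pi_2(M)$, then $\partial a=0$.}

Cut the torus $u_\gamma$ along the circle $s=0$, which is the orbit of $\gamma(0)$. Cap both ends of the resulting cylinder with the same disc bounding this orbit. The caps have opposite orientations and cancel in homology, so we obtain a sphere homologous to $u_\gamma$. By \eqref{torus}, $\langle\partial a,\gamma\rangle=0$ for every $\gamma$.

\medskip\noindent
\textbf{Step 3.} \emph{For every $a\in H^2(M)$ we have $a^{n-1}\partial a=0$.}

Let $b\in H^1(M)$. The number $\partial b\in H^0(M)=\R$ is the period of $b$ on an orbit, so it is zero. Also $a^nb=0$, since its degree exceeds $2n$. As $\tau^2=0$,
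\[
0=\Psi^*(a^nb)=(a+\tau\,\partial a)^n\,b=n\,\tau\,(a^{n-1}\partial a)\,b .
\]
Thus $(a^{n-1}\partial a)\,b=0$ for every $b$, and Poincar\'e duality gives the claim.

\medskip
In case (S), Steps 1 and 2 give
\[
\partial[\om]=\lambda\,\partial c_1+\partial([\om]-\lambda c_1)=0 .
\]
In case (L), Step 3 with $a=[\om]$ gives $\partial[\om]=0$. \qed

\section{An extension to products}\label{products}

Call a class $a\in H^2(M)$ \emph{Lefschetz} if multiplication by $a^{n-1}$ is injective on $H^1(M)$. Condition (L) says that $[\om]$ is Lefschetz.

\begin{theorem}\label{prod}
Let $(M,\om)$ be the product of closed connected symplectic manifolds $(M_j^{2n_j},\om_j)$, $1\le j\le r$. Suppose that each factor either satisfies \textup{(S)}, with its own constant $\lambda_j$, or has some Lefschetz class, not necessarily $[\om_j]$. Then every symplectic loop on $M$ with contractible orbits has zero flux.
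\end{theorem}

The loop is not assumed to respect the product structure.

\begin{proof}
Define $\partial$ on $H^*(M)$ by \eqref{def}, and regard each $H^*(M_j)$ as a subring of $H^*(M)$. We first show that
\begin{equation}\label{split}
\partial H^2(M_j)\subset H^1(M_j).
\end{equation}
Let $0\ne a\in H^2(M_j)$, and let $k$ be least with $a^k=0$. Then $0=\Psi^*(a^k)=k\,\tau\,a^{k-1}\partial a$, so $a^{k-1}\partial a=0$. Let $N$ be the product of the other factors, and write $\partial a=y+z$ with $y\in H^1(M_j)$ and $z\in H^1(N)$. The K\"unneth component of $a^{k-1}\partial a$ in $H^*(M_j)\otimes H^1(N)$ is $a^{k-1}\otimes z$. Since $a^{k-1}\ne0$, we get $z=0$. This proves \eqref{split}.

The flux is $\sum_j\partial[\om_j]$. We show that each term vanishes.

Suppose that $M_j$ satisfies (S). Step 1 gives $\sum_i\partial c_1(M_i)=0$. By \eqref{split} these terms lie in distinct summands of $H^1(M)=\bigoplus_iH^1(M_i)$, so $\partial c_1(M_j)=0$. The class $[\om_j]-\lambda_jc_1(M_j)$ vanishes on $\pi_2(M)$, so $\partial$ kills it by Step 2. Hence $\partial[\om_j]=0$.

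Suppose instead that $M_j$ has a Lefschetz class $a_0$. For $a\in H^2(M_j)$ and $b\in H^1(M_j)$ we have $a^{n_j}b=0$, and the computation in Step 3 gives $(a^{n_j-1}\partial a)\,b=0$. By \eqref{split} this is an identity in $H^*(M_j)$. Poincar\'e duality on $M_j$ gives $a^{n_j-1}\partial a=0$, so $\partial$ kills every Lefschetz class of $M_j$. Being Lefschetz is an open condition. Thus $\partial$ kills both $a_0$ and $a_0+\varepsilon[\om_j]$ for small $\varepsilon>0$, and again $\partial[\om_j]=0$.
\end{proof}

Theorem \ref{prod} is strictly stronger than Theorem \ref{main}. Let $K$ be the Kodaira--Thurston manifold \cite{T}, a closed symplectic $4$-manifold with $\pi_2(K)=0$ and $b_1(K)=3$. Take $M=K\times S^2\times S^2$, with spheres of areas $1$ and $2$. Each factor satisfies (S), so Theorem \ref{prod} applies. But $M$ fails (S), because the two spheres have equal Chern numbers and different areas. It also fails (L), because (L) would make the skew form $(b,b')\mapsto\int_M b\,b'\,[\om]^3$ nondegenerate on the three-dimensional space $H^1(M)$.

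\end{document}
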